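\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}

\begin{document}

\title{Flow of diffeomorphisms for SDEs with unbounded continuous drift:\\ the sharp modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the moduli of continuity $\omega$ of the drift which guarantee that a non-degenerate SDE generates a flow of $C^1$-diffeomorphisms. They are exactly those for which $\int_{0}\omega(r)\,r^{-1}|\log r|^{-1/2}dr$ is finite, a condition strictly weaker than Dini's. We also find the optimal modulus of continuity of the derivative of the flow, which is $r^\theta|\log r|^{1/2}$ for a $\theta$-H\"older drift. The noise is multiplicative, and the modulus and the ellipticity are required only locally. At infinity we ask for a Lipschitz diffusion coefficient and for Osgood's growth condition on the drift.
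\end{abstract}

\section{Introduction}

This paper is about the dependence on the initial point of the solutions to
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+\sum_{i=1}^k\sigma_i(t,X_t)\,dW^i_t,\qquad t\in[s,T],\qquad X_s=x\in\RR^d,
\end{equation}
where $W$ is a $k$-dimensional Brownian motion, the matrix $\sigma=(\sigma_i)$ is non-degenerate, and the drift $b$ is continuous in $x$ and may be unbounded. We ask when the solutions form a global flow of diffeomorphisms, and how regular this flow is.

For coefficients with bounded H\"older continuous derivatives, existence of such a flow is classical \cite{Ku}. Since the work of Zvonkin \cite{Zv} and Veretennikov \cite{V} it is known that a non-degenerate noise makes up for a lack of regularity of the drift. Bounded or suitably integrable drifts give strong solutions \cite{KR}, and flows of homeomorphisms which are weakly differentiable \cite{Zh,FF,MNP}.

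Classical differentiability was obtained by Flandoli, Gubinelli and Priola, first for bounded H\"older drifts \cite{FGP1} and then for unbounded ones \cite{FGP}. The latter paper is our starting point. Its main result, \cite[Theorem 7]{FGP}, gives a flow of class $C^{1,\theta'}$ for every $\theta'<\theta$. It assumes that $b$ is $\theta$-H\"older on unit balls with a constant independent of the ball, and that $\sigma\in C^3_b$ is uniformly non-degenerate. Later papers treat H\"older drifts which are only integrable in time \cite{WHY,Or} and degenerate equations \cite{WZ}. To our knowledge, the weakest moduli of continuity for which differentiable flows have been studied are those of Wei, Lv and Wang \cite{WLW}. There the noise is additive, the drift is bounded, and its modulus satisfies the Dini condition $\int_0\omega(r)r^{-1}dr<\infty$. The recent works \cite{WWLD,WHLY} obtain flows of homeomorphisms under related Dini conditions. In dimension one, bounded variation can take the place of continuity \cite{At}.

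Existence of a \emph{global} flow (strong completeness) is a separate matter. It can fail for smooth bounded coefficients \cite{LS}, and for additive noise with a rapidly rotating drift \cite{CES}. Pathwise criteria for unbounded drifts are given in \cite{RS,LY}; for multiplicative noise they rest on rough path estimates, which involve higher derivatives of $\sigma$.

We show that the exact condition on the modulus is
\begin{equation}\label{D}
\int_0^{1/2}\frac{\omega(r)}{r\sqrt{\log(1/r)}}\,dr<\infty .
\end{equation}
More precisely, we prove the following.
\begin{itemize}
\item Suppose that $b$ and $D\sigma$ have locally a modulus $\omega$ satisfying \eqref{D}, that $\sigma$ is Lipschitz and locally non-degenerate, and that $b$ satisfies Osgood's growth condition. Then \eqref{SDE} generates a global flow of $C^1$-diffeomorphisms, whose derivative has locally the modulus $\omega_*$ defined in \eqref{star} (Theorem \ref{main}).
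\item If \eqref{D} fails, there is a compactly supported drift on $\RR$ with modulus $\omega$ whose flow, for additive noise, is almost surely not locally Lipschitz. Under the hypotheses of the first statement, the modulus $\omega_*$ cannot be improved (Theorem \ref{sharp}).
\end{itemize}
Thus for $\omega(r)=|\log r|^{-\alpha}$ the threshold is $\alpha>1/2$, while the Dini condition means $\alpha>1$. For $\theta$-H\"older drifts the derivative of the flow has modulus $r^\theta|\log r|^{1/2}$, and the flow is in general not of class $C^{1,\theta}$. The growth condition is optimal as well (Remark \ref{rem-sharp}).

Condition \eqref{D} is Fernique's condition for the continuity of a Gaussian field with increments of size $\omega$; see \cite{Fe,Du,MS}. We use the It\^o--Tanaka transformation of \cite{FGP1,FGP}, but without the Dini condition the transformed equation need not have Lipschitz coefficients. In Section 2 we replace Schauder estimates by $L^p$ estimates on small cylinders. In Section 3 we deduce that, up to a stopping time, the derivative of the flow has increments of Gaussian type, and we apply chaining. The same section contains the non-explosion estimate. Section 4 constructs the flow and Section 5 gives the counterexamples.

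\paragraph{Notations and assumptions}
The horizon $T>0$ is arbitrary and fixed, and the coefficients are Borel functions on $[0,T]\times\RR^d$. We work on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. We write $\mathcal F_{s,t}$ for the completed $\sigma$-algebra of the increments of $W$ in $[s,t]$, and $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. Matrices carry the operator norm, $D$ is the spatial derivative, $B_R(x)$ is a closed ball and $B_R=B_R(0)$. We fix a smooth $\chi:\RR^d\to[0,1]$ with $\chi=1$ on $B_1$ and $\chi(x)=0$ for $|x|\ge2$.

A \emph{modulus} is a continuous, concave, non-decreasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0<\omega(1)$. We put
\begin{equation}\label{star}
\omega_*(r)=\int_0^\infty\omega\big(r\wedge e^{-v^2}\big)\,dv .
\end{equation}
For $0<r<1$ this equals $\omega(r)\sqrt{\log(1/r)}+\frac12\int_0^r\omega(s)s^{-1}|\log s|^{-1/2}ds$. Hence $\omega_*$ is finite exactly when \eqref{D} holds, and it is then a modulus. Splitting the integral \eqref{star} at the points $v=(q^j\log(1/r))^{1/2}$, we get, for $q>1$ and $0<r\le1/2$,
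\begin{equation}\label{series}
C_q^{-1}\omega_*(r)\le\sum_{j\ge0}\omega\big(r^{q^j}\big)\sqrt{q^j\log(1/r)}\le C_q\,\omega_*(r).
\end{equation}

\begin{hypothesis}\label{h1}
There are $K\ge1$ and a non-decreasing $\ell:[0,\infty)\to[1,\infty)$ with $\int_1^\infty\frac{dr}{r\ell(r)}=\infty$ such that, for all $t,x,y$,
\[
|b(t,x)|\le(1+|x|)\,\ell(|x|),\qquad|\sigma(t,0)|\le K,\qquad|\sigma(t,x)-\sigma(t,y)|\le K|x-y| .
\]
\end{hypothesis}

\begin{hypothesis}\label{h2}
The modulus $\omega$ satisfies \eqref{D}, and $\omega(r)\ge r^\gamma$ on $[0,1]$ for some $\gamma\in(0,1)$. Each $\sigma(t,\cdot)$ is of class $C^1$, and for every $R$ there is $\Lambda_R$ such that
\[
|b(t,x)-b(t,y)|+|D\sigma(t,x)-D\sigma(t,y)|\le\Lambda_R\,\omega(|x-y|),\qquad t\in[0,T],\ x,y\in B_R .
\]
\end{hypothesis}

\begin{hypothesis}\label{h3}
For every $R$ there is $\Lambda_R$ such that $a:=\sigma\sigma^*\ge\Lambda_R^{-1}I$ on $[0,T]\times B_R$.
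\end{hypothesis}

The lower bound on $\omega$ is no restriction for the existence of the flow, since $\omega(r)+\sqrt r$ satisfies \eqref{D} whenever $\omega$ does.

We shall use two standard inequalities for a continuous real local martingale $M$ with $M_0=0$ (for the first, see \cite{BY}):
\begin{gather}
\big\|\sup_t|M_t|\big\|_m\le C\sqrt m\,\big\|\langle M\rangle_T^{1/2}\big\|_m,\qquad m\ge2,\label{BDG}\\
\PP\big(\sup_t|M_t|\ge\sqrt{2vz},\ \langle M\rangle_T\le v\big)\le2e^{-z},\qquad v,z>0.\label{expo}
\end{gather}

\section{Regularity results for the associated parabolic problem}

We call a pair $(b,\sigma)$ \emph{regular} if $b$, $\sigma$ and all their spatial derivatives are bounded. Let $\omega$ and $\gamma$ be as in Hypothesis \ref{h2}. For $\Lambda\ge1$, let $\mathcal C(\Lambda)$ be the class of regular pairs such that
\begin{itemize}
\item $|b|,|\sigma|,|D\sigma|\le\Lambda$, and $b(t,x)=0$ for $|x|\ge\Lambda$;
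\item the inequalities of Hypotheses \ref{h2} and \ref{h3} hold on all of $\RR^d$ with constant $\Lambda$.
\end{itemize}
In this section, constants depend only on $d,k,T,\Lambda,\omega,\gamma$. We fix exponents
\[
\beta=\frac{1+\gamma}2,\qquad\kappa=\frac{1-\gamma}2,\qquad p\ge4(d+1)\ \text{ with }\ 1-\frac{d+2}p>\beta .
\]
For $0<\rho\le1$ and a function $f$ on $\RR^{1+d}$ let
\[
\|f\|_{(\rho)}=\sup_Q\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p},\qquad Q=[t,t+\rho^2]\times B_\rho(x),\quad(t,x)\in\RR^{1+d}.
\]
Since $(d+2)/p\le1/2$, we have $\|f\|_{(\rho)}\le C\rho^{-1/2}\|f\|_{L^p}$.

\subsection{Estimates on occupation times}

The next lemma is a rescaled form of the estimates of Krylov and Khasminskii. What matters for us is that its right-hand side does not grow with $m$ as long as $m\le\rho^{-2}$.

\begin{lemma}\label{occ}
Let $dX_t=\bar b_t\,dt+\bar\sigma_t\,dW_t$ on $[s,T]$, with progressive coefficients such that $|\bar b|,|\bar\sigma|\le2\Lambda$ and $\bar\sigma\bar\sigma^*\ge(4\Lambda)^{-1}I$. Then for Borel $f$, $0<\rho\le1$, $m\ge1$ and $t\in[s,T]$,
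\[
\Big\|\int_s^t|f(r,X_r)|^2dr\Big\|_m\le C\,\|f\|_{(\rho)}^2\,(t-s+m\rho^2).
\]
\end{lemma}

\begin{proof}
Continue $X$ after $T$ as a Brownian motion. Krylov's estimate \cite[Section 2.3]{Kr1} states that
\[
\E\Big[\int_t^{t+1}g(r,X_r)\,dr\,\Big|\,\mathcal F_t\Big]\le C\|g\|_{L^{d+1}([t,t+1]\times\RR^d)}
\]
for Borel $g\ge0$. Let $w(x)=(1+|x-z|)^{-1}$. On the event $\{X_t\in B_1(z)\}$, the conditional expectation of $\int_t^{t+1}w^{-2}(X_r)dr$ is bounded. So on this event the Schwarz inequality gives
\[
\E\Big[\int_t^{t+1}|f(r,X_r)|^2dr\,\Big|\,\mathcal F_t\Big]\le C\big\||f|^4w^2\big\|^{1/2}_{L^{d+1}([t,t+1]\times\RR^d)}\le C\|f\|_{(1)}^2 .
\]
Countably many such events cover $\Omega$. The process $\rho^{-1}X_{\rho^2t}$ satisfies the same assumptions as $X$, whence
\[
\E\Big[\int_t^{t+\rho^2}|f(r,X_r)|^2dr\,\Big|\,\mathcal F_t\Big]\le A:=C\rho^2\|f\|_{(\rho)}^2,\qquad t\ge s.
\]
Write the $n$-th power of the integral as an integral over ordered times and condition successively. This shows that its $n$-th conditional moment is at most $n!A^n$, so the conditional exponential moment of order $1/(2A)$ is at most $2$. Therefore $Z=(2A)^{-1}\int_s^t|f(r,X_r)|^2dr$ satisfies $\E e^Z\le2^\nu$ with $\nu=1+(t-s)\rho^{-2}$. Hence $\PP(Z>\nu+z)\le e^{-z}$ and $\|Z\|_m\le\nu+Cm$.
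\end{proof}

\subsection{The main regularity result}

Let $(b,\sigma)\in\mathcal C(\Lambda)$. For $t\notin[0,T]$ set $b=0$ and $\sigma(t,\cdot)=\sigma(0,\cdot)$. Let $L=\frac12\mathrm{Tr}(aD^2)+b\cdot D$. The matrix $a$ is bounded, uniformly elliptic, measurable in $t$ and Lipschitz in $x$. By \cite{Kr2} there are $\lambda_0$ and $C$ such that, for $\lambda\ge\lambda_0$, the operator $\partial_t+L-\lambda$ maps $W^{1,2}_p(\RR^{1+d})$ onto $L^p(\RR^{1+d})$ and
\begin{equation}\label{Lp}
\lambda\|v\|_{L^p}+\|v\|_{W^{1,2}_p}\le C\|(\partial_t+L-\lambda)v\|_{L^p},\qquad v\in W^{1,2}_p(\RR^{1+d}).
\end{equation}
Let $u$ be the solution of the system
\begin{equation}\label{pde}
\partial_tu+Lu-\lambda u=-b .
\end{equation}
By the parabolic embedding theorem \cite[Lemma II.3.3]{LSU}, $Du$ is continuous, it is $\beta$-H\"older in $x$, and $\sup|Du|\le\varepsilon\|u\|_{W^{1,2}_p}+C_\varepsilon\|u\|_{L^p}$ for every $\varepsilon>0$. We may therefore fix $\lambda$, the same for the whole class, so that
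\begin{equation}\label{ubound}
|Du|\le\tfrac1{10},\qquad|Du(t,x)-Du(t,y)|\le C|x-y|^\beta,\qquad\|D^2u\|_{L^p}\le C .
\end{equation}
Taking difference quotients in \eqref{pde}, one sees that all spatial derivatives of $u$ belong to $W^{1,2}_p$. So they are bounded and Lipschitz in $t$, and It\^o's formula applies to $u$. No bound on the higher derivatives will be used. Define
\[
\Psi(t,x)=x+u(t,x),\qquad\Gamma_0=\lambda\,Du\,(D\Psi)^{-1},\qquad\Gamma_i=D(D\Psi\,\sigma_i)\,(D\Psi)^{-1}\quad(1\le i\le k).
\]
Let $\Gamma=(\Gamma_0,\dots,\Gamma_k)$ and $\delta_\xi f(t,x)=f(t,x+\xi)-f(t,x)$.

\begin{theorem}\label{reg}
We have $\|\Gamma\|_{(\rho)}\le C\rho^{-1/2}$ for $0<\rho\le1$. Moreover, if $0<r\le1$, $|\xi|\le r$ and $\rho=r^\kappa$, then
\begin{equation}\label{incr}
\|\delta_\xi\Gamma\|_{(\rho)}\le C\omega(r).
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from $|\Gamma|\le C(1+|D^2u|)$ and \eqref{ubound}. For the second, let $w=\delta_\xi u$. Then $|w|\le r$, $|Dw|\le Cr^\beta$, and $(\partial_t+L-\lambda)w=-f$, where
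\[
f=\delta_\xi b+(\delta_\xi b\cdot D)u(\cdot,\cdot+\xi)+\tfrac12\mathrm{Tr}\big(\delta_\xi a\,D^2u(\cdot,\cdot+\xi)\big).
\]
Thus $|f|\le C\omega(r)+Cr|D^2u(\cdot,\cdot+\xi)|$. Given a cylinder $Q$ of radius $\rho$, take a cut-off function $\zeta$ equal to $1$ on $Q$, with support of measure at most $C|Q|$, and with $\rho|D\zeta|+\rho^2(|D^2\zeta|+|\partial_t\zeta|)\le C$. Applying \eqref{Lp} to $\zeta w$ gives
\[
|Q|^{-1/p}\|D^2w\|_{L^p(Q)}\le C\big(\omega(r)+r\rho^{-1/2}+r\rho^{-2}+r^\beta\rho^{-1}\big)\le C\big(\omega(r)+r^\gamma\big)\le C\omega(r).
\]
Finally, by the definition of $\Gamma$ and \eqref{ubound},
\[
|\delta_\xi\Gamma|\le C\big(|D^2w|+\omega(r)+r^\beta(1+|D^2u|)\big),
\]
and $r^\beta\|D^2u\|_{(\rho)}\le Cr^\beta\rho^{-1/2}\le Cr^\gamma$.
\end{proof}

\section{Estimates for equations with regular coefficients}

A regular pair generates a flow $\phi_{s,t}$ of smooth diffeomorphisms, and $D\phi_{s,t}$ solves the linearized equation \cite[Section 4.6]{Ku}. We write $\phi_t=\phi_{0,t}$. The estimates of this section do not depend on the higher derivatives of the coefficients.

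\subsection{The derivative of the flow}

If $(b,\sigma)\in\mathcal C(\Lambda)$ and $X$ solves \eqref{SDE}, then It\^o's formula and \eqref{pde} give
\begin{equation}\label{IT}
d\Psi(t,X_t)=\lambda u(t,X_t)\,dt+(D\Psi\,\sigma)(t,X_t)\,dW_t .
\end{equation}

\begin{proposition}\label{short}
Let $(b,\sigma)\in\mathcal C(\Lambda)$, $R\in\mathbb N$ and $\mathcal K=[-R,R]^d$. There are $h_0$ and $C$, depending only on $R,d,k,T,\Lambda,\omega,\gamma$, with the following property. For $h=2^{-n_0}\le h_0$ and $s\in[0,T]$, with probability at least $1-Ch^2$,
\[
|D\phi_{s,t}(x)-I|\le\tfrac12,\qquad|D\phi_{s,t}(x)-D\phi_{s,t}(y)|\le C\omega_*(|x-y|)
\]
for all $t\in[s,(s+h)\wedge T]$ and all $x,y\in\mathcal K$ with $|x-y|\le h$.
\end{proposition}

\begin{proof}
Put $X^x_t=\phi_{s,t}(x)$, $\Gamma^x_i=\Gamma_i(t,X_t^x)$ and $H^x_t=D\Psi(t,X^x_t)D\phi_{s,t}(x)$. Differentiating \eqref{IT} in $x$, we get
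\[
dH^x=\Gamma^x_0H^x\,dt+\sum_{i\ge1}\Gamma^x_iH^x\,dW^i,\qquad H^x_s=D\Psi(s,x).
\]
Let $\tau$ be the minimum of $(s+h)\wedge T$ and the first time at which $\sup_{x\in\mathcal K}|H^x_t-I|\ge1/4$. For $t\le\tau$ and $x,y\in\mathcal K$ we have, by \eqref{ubound} and the convexity of $\mathcal K$,
\begin{equation}\label{stop}
|H^x_t|,\,|(H_t^x)^{-1}|\le2,\qquad|D\phi_{s,t}(x)-I|\le\tfrac12,\qquad|X^x_t-X^y_t|\le2|x-y| .
\end{equation}

\textbf{Step 1} (two points). Let $x,y\in\mathcal K$ with $|x-y|\le r\le1/4$. We claim that, for $m\ge2$,
\begin{equation}\label{two}
\Big\|\sup_{t\le\tau}|H^x_t-H^y_t|\Big\|_m\le C\sqrt m\;\omega(r)\,\big(1+\sqrt m\,r^\kappa\big).
\end{equation}
Let $G(t,z)$ be the average of $|\delta_\xi\Gamma(t,z)|$ over $\xi\in B_{4r}$, and let $\rho=(4r)^\kappa$. By \eqref{incr} and Minkowski's inequality, $\|G\|_{(\rho)}\le C\omega(r)$. If $|z-z'|\le2r$, averaging the triangle inequality over an intermediate point of $B_{2r}(z)$ gives
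\[
|\Gamma(t,z)-\Gamma(t,z')|\le2^d\big(G(t,z)+G(t,z')\big).
\]
Set
\[
\mathcal A=\int_s^\tau|\Gamma^y-\Gamma^x|^2dt,\qquad\mathcal B=\int_s^\tau(1+|\Gamma^x|^2)\,dt .
\]
We use \eqref{stop} and apply Lemma \ref{occ} to $G$ at scale $\rho$ and to $\Gamma$ at scale $1$. This gives
\[
\|\mathcal A\|_m\le C\omega(r)^2(1+mr^{2\kappa}),\qquad\|\mathcal B\|_m\le Cm .
\]
By It\^o's formula, the matrix $\Pi=(H^x)^{-1}H^y$ satisfies
\[
d\Pi=(H^x)^{-1}\Big[\Gamma_0^y-\Gamma_0^x-\sum_{i\ge1}\Gamma_i^x(\Gamma^y_i-\Gamma^x_i)\Big]H^ydt+\sum_{i\ge1}(H^x)^{-1}(\Gamma^y_i-\Gamma^x_i)H^y\,dW^i .
\]
We have $|\Pi_s-I|\le Cr^\beta\le C\omega(r)$. Up to time $\tau$, the drift contributes at most $C\sqrt{\mathcal A\mathcal B}$, and the martingale has quadratic variation at most $C\mathcal A$. Since $H^y-H^x=H^x(\Pi-I)$, the claim follows from the Schwarz inequality and \eqref{BDG}.

\textbf{Step 2} (a good event). Let $\mathcal G_n=4^{-n}\ZZ^d\cap\mathcal K$. For $n\ge n_0$ use \eqref{two} with $r=3\sqrt d\,2^{-n}$ and $m=(4d+2)n$, noting that $\sqrt m\,r^\kappa$ is bounded. By Markov's inequality, for each pair $x,y\in\mathcal G_n$ with $|x-y|\le3\sqrt d\,2^{-n}$ the bound
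\begin{equation}\label{link}
\sup_{t\le\tau}|H_t^x-H_t^y|\le C\sqrt n\,\omega(2^{-n})
\end{equation}
fails with probability at most $e^{-m}$. There are at most $C2^{4dn}$ pairs. So \eqref{link} holds for all $n\ge n_0$ and all these pairs, outside an event of probability $Ch^2$.

Next, Lemma \ref{occ} with $\rho=\sqrt h$ and Theorem \ref{reg} give $\|\int_s^\tau|\Gamma^x|^2dt\|_m\le C_mh^{1/2}$. Hence $\|\sup_{t\le\tau}|H^x_t-H^x_s|\|_m\le C_mh^{1/4}$. Take $m=8(d+1)$ and recall that $\mathcal G_{n_0}$ has at most $Ch^{-2d}$ points. Outside a further event of probability $Ch^2$ we get
\begin{equation}\label{net}
\sup_{t\le\tau}|H^x_t-I|\le\tfrac1{10}+\tfrac1{20},\qquad x\in\mathcal G_{n_0}.
\end{equation}

\textbf{Step 3} (chaining). Assume \eqref{link} and \eqref{net}, and let $t\le\tau$. Let $\pi_nx$ be a point of $\mathcal G_n$ nearest to $x\in\mathcal K$. The points $\pi_nx$ and $\pi_{2n}x$ form an admissible pair at level $2n$. We chain along the levels $n,2n,4n,\dots$, using the continuity of $H$ and \eqref{series}:
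\[
|H_t^x-H_t^{\pi_nx}|\le C\sum_{j\ge1}\sqrt{2^jn}\;\omega\big(2^{-2^jn}\big)\le C\omega_*(2^{-n}),\qquad n\ge n_0 .
\]
If $|x-y|\le2^{-n}$, then $\pi_nx$ and $\pi_ny$ form an admissible pair at level $n$. Therefore
\begin{equation}\label{Hmod}
|H^x_t-H^y_t|\le C\omega_*(|x-y|),\qquad x,y\in\mathcal K,\ |x-y|\le h .
\end{equation}
Also $|H_t^x-I|\le\frac3{20}+C\omega_*(h)\le\frac15$ on $\mathcal K$, if $h_0$ is small enough. By the definition of $\tau$, this forces $\tau=(s+h)\wedge T$. The assertion now follows from \eqref{stop}, \eqref{Hmod} and \eqref{ubound}, because $r^\beta\le C\omega_*(r)$ for $r\le1$.
\end{proof}

\subsection{Comparison of solutions}

The following argument, based on maximal functions, is well known; compare \cite{Zh}.

\begin{lemma}\label{comp}
Let $(b,\sigma)\in\mathcal C(\Lambda)$ and let $X$ solve \eqref{SDE}. Let $d\bar X=\bar b_t\,dt+\bar\sigma_t\,dW_t$ and $\bar X_s=x$, where
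\[
|\bar b_t-b(t,\bar X_t)|+|\bar\sigma_t-\sigma(t,\bar X_t)|\le\eta\le(4\Lambda)^{-1}.
\]
Then $\PP(\sup_t|X_t-\bar X_t|>2\sqrt\eta)\le C/\log(1/\eta)$, with $C$ as in Section 2.
\end{lemma}

\begin{proof}
Let $F=1+\mathcal M|D^2u|$, where $\mathcal M$ is the Hardy--Littlewood maximal operator in $x$. Then $\|F\|_{(1)}\le C$, and $\Sigma=D\Psi\,\sigma$ satisfies
\[
|\Sigma(t,z)-\Sigma(t,z')|\le C|z-z'|\big(F(t,z)+F(t,z')\big).
\]
The process $\Psi(t,\bar X_t)$ satisfies \eqref{IT} up to an error bounded by $C\eta F(t,\bar X_t)$ in the drift and by $C\eta$ in the diffusion coefficient. Put
\[
Z_t=\Psi(t,\bar X_t)-\Psi(t,X_t),\qquad V_t=C\int_s^t\big(F^2(r,X_r)+F^2(r,\bar X_r)\big)dr .
\]
For $C$ large, It\^o's formula shows that $e^{-V}(|Z|^2+\eta^2)$ is a non-negative supermartingale starting from $\eta^2$. It exceeds $\eta^{3/2}$ with probability at most $\sqrt\eta$. By Lemma \ref{occ} we have $\E V_T\le C$, so $\PP(e^{V_T}>\eta^{-1/2})\le C/\log(1/\eta)$. Outside these two events, $|X-\bar X|\le2|Z|\le2\sqrt\eta$.
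\end{proof}

\subsection{Non-explosion}

In this subsection we use neither ellipticity nor a modulus of $b$ or $D\sigma$. We control all trajectories at once by a union bound over discretized paths, an idea that we take from Davie \cite{Da}.

\begin{lemma}\label{disp}
Let $(b,\sigma)$ be regular and vanish for $|x|\ge10$, with $|b|\le A$ and $|\sigma|+|D\sigma|\le K$. There are $h_0$ and $C$, depending only on $d,k,K$, such that for $h=2^{-m}\le h_0$ and $s\in[0,T]$, with probability at least $1-Ch^3$,
\[
\sup_{x\in\RR^d}\ \sup_{s\le t\le(s+h)\wedge T}|\phi_{s,t}(x)-x|\le C\big(Ah+\sqrt{h\log(1/h)}\big).
\]
\end{lemma}

\begin{proof}
Extend the coefficients by zero after $T$, take $s=0$, and omit the time variable in $\sigma$. For $n\ge m$ let $h_n=2^{-n}$ and $\mathcal Y_n=h_n\ZZ^d\cap B_{11}$. An interval of level $n$ is a dyadic interval $I\subset[0,h]$ of length $h_n$, and $t_I$ is its left end. For $y\in\mathcal Y_n$ put
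\[
Y^{I,y}_t=y+\int_{t_I}^t\sigma(y)\,dW,\qquad t\in I .
\]
Let $I$ have level $j\le n$. A \emph{path of level $n$ on $I$} is a process obtained by choosing a deterministic $y\in\mathcal Y_n$ for each subinterval $I'\subset I$ of level $n$, and following $Y^{I',y}$ on $I'$. There are at most $\exp(C_0n2^{n-j})$ pairs $(Y,Y')$ of paths on $I$ of levels $n$ and $n+1$.

\textbf{Step 1} (a good event). Outside an event of probability $Ch^3$, the following holds for all $n\ge j\ge m$, all $I$ of level $j$, all $y\in\mathcal Y_j$, all pairs $(Y,Y')$ as above and all $t\in I$:
\begin{gather}
|Y_t^{I,y}-y|\le C\sqrt{jh_j},\qquad\Big|\int_{t_I}^t\big(\sigma(Y^{I,y})-\sigma(y)\big)dW\Big|\le Cjh_j,\label{e1}\\
\Big|\int_{t_I}^t\big(\sigma(Y')-\sigma(Y)\big)dW\Big|\le Ch_j\sqrt n\,2^{n/2}\big(h_n+\sup_I|Y-Y'|\big).\label{e2}
\end{gather}
For \eqref{e1}, apply \eqref{expo} twice with $z$ a large multiple of $j$; there are at most $C2^{(d+1)j}$ pairs $(I,y)$. In \eqref{e2}, each coordinate has quadratic variation at most $K^2h_j(2\wedge\sup_I|Y-Y'|)^2$. Apply \eqref{expo} with $z=(C_0+10)n2^{n-j}$ and with each of the values $v=K^2h_j4^{1-l}$, $0\le l\le n$. The total probability of failure is at most
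\[
C\sum_{n\ge m}\sum_{j=m}^n2^j(n+1)e^{-10n}\le Ch^3 .
\]

\textbf{Step 2} (one trajectory). Fix $x\in B_{10}$. The process $X_t=\phi_t(x)$ stays in $B_{10}$. On each $I$ of level $n$ put $Y^n=Y^{I,y_I}$, where $y_I\in\mathcal Y_n$ is a point nearest to $X_{t_I}$. Let
\[
\varepsilon_n=\sup_{[0,h]}|X-Y^n|,\qquad S=\sum_{n\ge m}\sqrt n\,2^{n/2}\varepsilon_n .
\]
By \eqref{BDG}, $\|\sup_I|X-Y^n|\|_4\le C_Ah_n$ for $I$ of level $n$. Hence $\E\varepsilon_n^4\le C_Ah_n^3$. It follows that $S<\infty$ a.s., and that $\int\sigma(Y^n)dW\to\int\sigma(X)dW$ uniformly in probability. For $t$ in an interval $I$ of level $j$ we can thus write
\begin{align*}
X_t-Y^j_t={}&X_{t_I}-y_I+\int_{t_I}^tb(r,X_r)\,dr+\int_{t_I}^t\big(\sigma(Y^j)-\sigma(y_I)\big)dW\\
&+\sum_{n\ge j}\int_{t_I}^t\big(\sigma(Y^{n+1})-\sigma(Y^n)\big)dW .
\end{align*}
Each $y_I$ is $\mathcal F_{t_I}$-measurable and takes finitely many values. By locality of the It\^o integral, \eqref{e1} and \eqref{e2} apply a.s.\ to these integrals on the good event. They give
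\[
\varepsilon_j\le Ch_j(A+j+S),\qquad j\ge m .
\]
Multiplying by $\sqrt j\,2^{j/2}$ and summing, we find $S\le C\sqrt m\,2^{-m/2}(A+m+S)$. Since $S$ is finite, this yields $S\le A+m$ if $h_0$ is small. So $\varepsilon_m\le Ch(A+m)$, and by \eqref{e1}
\[
\sup_{[0,h]}|X-x|\le C\big(Ah+\sqrt{mh}\big).
\]

The good event does not depend on $x$. On it, the last bound holds a.s.\ for all rational $x\in B_{10}$, and by continuity for all $x\in B_{10}$. The remaining points do not move.
\end{proof}

\begin{proposition}\label{conf}
Let $(b,\sigma)$ be regular and satisfy Hypothesis \ref{h1}. For all $R,\varepsilon>0$ there is $R'$, depending only on $R,\varepsilon,K,\ell,T,d,k$, such that
\[
\PP\big(\phi_t\circ\phi_s^{-1}(B_R)\subset B_{R'}\ \text{ for all } s,t\in[0,T]\big)\ge1-\varepsilon .
\]
\end{proposition}

\begin{proof}
For $j\ge1$ consider the coefficients $2^{-j}\chi(x/5)\,b(t,2^jx)$ and $2^{-j}\chi(x/5)\,\sigma(t,2^jx)$. They satisfy the assumptions of Lemma \ref{disp}, with $A_j=11\,\ell(10\cdot2^j)$ and with $CK$ in place of $K$. Their flow agrees with $2^{-j}\phi_{s,t}(2^jx)$ until it leaves $B_5$.

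Let $\Delta_j$ be the largest power of $2$ not exceeding $c\min(1/A_j,1/j)$, where $c$ is so small that Lemma \ref{disp} applies with $h=\Delta_j$ and gives a bound at most $1/10$. By Hypothesis \ref{h1}, $\sum1/A_j=\infty$. Then also $\sum\Delta_j=\infty$. Otherwise the non-increasing sequence $\min(1/A_j,1/j)$ would be $o(1/j)$, hence eventually equal to $1/A_j$.

Divide $[0,T]$ into steps of length $\Delta_j$. Choose $j_0$ large, with $2^{j_0}\ge R$. Outside an event of probability $C\sum_{j\ge j_0}\Delta_j^2\le\varepsilon$, we have
\begin{equation}\label{move}
|\phi_{s,t}(x)-x|\le2^j/10,\qquad x\in B_{4\cdot2^j},
\end{equation}
for all $j\ge j_0$, all $s=i\Delta_j$ and all $t$ in the step starting at $s$. By \eqref{move} and Brouwer's theorem, $\phi_{s,t}(B_{4\cdot2^j})\supset B_{2^{j+1}}$. Since $\phi_{s,t}$ is injective, a trajectory which visits $B_{2^{j+1}}$ during a step is in $B_{4\cdot2^j}$ at the start of that step. It therefore oscillates by at most $2^j/5$ during the step.

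A time interval of length $\Delta_j$ is covered by two steps. So every trajectory $t\mapsto\phi_t(x)$ needs time at least $\Delta_j$ to cross the annulus $\{2^j\le|z|\le2^{j+1}\}$, in either direction. It suffices to take $R'=2^{j_1}$ with $\sum_{j_0\le j<j_1}\Delta_j>T$.
\end{proof}

\section{Differentiable stochastic flow}

We use the notion of flow of \cite{Ku,FGP}.

\begin{definition}
A \emph{stochastic flow of diffeomorphisms} for \eqref{SDE} is a family of random maps $\phi_{s,t}:\RR^d\to\RR^d$, $0\le s\le t\le T$, with the following properties.
\begin{itemize}
\item[(a)] For each $(s,x)$, the process $t\mapsto\phi_{s,t}(x)$ solves \eqref{SDE}, and $\phi_{s,t}(x)$ is $\mathcal F_{s,t}$-measurable.
\item[(b)] Almost surely, all the $\phi_{s,t}$ are $C^1$-diffeomorphisms of $\RR^d$, and $\phi_{s,t}$, $\phi^{-1}_{s,t}$, $D\phi_{s,t}$, $D(\phi_{s,t}^{-1})$ are jointly continuous in $(s,t,x)$.
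\item[(c)] Almost surely, $\phi_{s,s}$ is the identity and $\phi_{s,t}=\phi_{r,t}\circ\phi_{s,r}$ for all $s\le r\le t$.
\end{itemize}
\end{definition}

We say that a sequence $(b^n,\sigma^n)$ \emph{approximates} $(b,\sigma)$ if
\begin{itemize}
\item all its terms satisfy Hypothesis \ref{h1} with common $K$ and $\ell$;
\item for each $R$, the inequalities of Hypotheses \ref{h2} and \ref{h3} on $B_R$ hold for all large $n$, with common $\omega$ and $\Lambda_R$;
\item $b^n\to b$ and $\sigma^n\to\sigma$ uniformly on each set $[0,T]\times B_R$.
\end{itemize}

\begin{theorem}\label{main}
Under Hypotheses \ref{h1}, \ref{h2} and \ref{h3} the following statements hold.
\begin{itemize}
\item[(i)] (pathwise uniqueness) For each $(s,x)$, equation \eqref{SDE} has exactly one continuous adapted solution.
\item[(ii)] (differentiable flow) Equation \eqref{SDE} has a stochastic flow of diffeomorphisms $\phi$. For each $R$ there is an a.s.\ finite random variable $C_R$ such that, for $0\le s\le t\le T$ and $x,y\in B_R$,
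\[
|D\phi_{s,t}(x)-D\phi_{s,t}(y)|+|D(\phi^{-1}_{s,t})(x)-D(\phi^{-1}_{s,t})(y)|\le C_R\,\omega_*(|x-y|).
\]
\item[(iii)] (stability) Let $(b^n,\sigma^n)$ satisfy the three hypotheses and approximate $(b,\sigma)$. Then the corresponding flows satisfy, for each $R$,
\[
\sup_{0\le s\le t\le T}\Big(\|\phi^n_{s,t}-\phi_{s,t}\|_{C^1(B_R)}+\|(\phi^n_{s,t})^{-1}-\phi^{-1}_{s,t}\|_{C^1(B_R)}\Big)\to0\quad\text{in probability.}
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\vartheta_n$ be a standard mollifier supported in $B_{1/n}$. The pairs
\begin{equation}\label{moll}
\big((\chi(\cdot/n)b)*\vartheta_n,\ (\chi(\cdot/n)\sigma)*\vartheta_n\big)
\end{equation}
are regular and approximate $(b,\sigma)$, with $CK$ and $2\ell(\cdot+1)$ in Hypothesis \ref{h1}. In Steps 1--3, $(b^n,\sigma^n)$ is any sequence of regular pairs approximating $(b,\sigma)$, and $\phi^n$ are its flows. Its \emph{localization at radius $R$} is the pair
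\[
\chi(x/R)\,b^n(t,x),\qquad\sigma^n\big(t,\chi(x/R)x\big).
\]
This agrees with $(b^n,\sigma^n)$ on $B_R$. For large $n$ it belongs to a class $\mathcal C(\Lambda)$ with $\Lambda$ independent of $n$.

\textbf{Step 1} (uniform bounds). We show that for all $R,\varepsilon$ there is $C$ such that, for each large $n$, with probability at least $1-3\varepsilon$,
\begin{equation}\label{tight}
\begin{gathered}
|\phi^n_t(x)|+|(\phi^n_t)^{-1}(x)|+|D\phi^n_t(x)|+|(D\phi^n_t(x))^{-1}|\le C,\\
|D\phi^n_t(x)-D\phi^n_t(y)|\le C\omega_*(|x-y|),\qquad t\in[0,T],\ x,y\in B_R .
\end{gathered}
\end{equation}
Apply Proposition \ref{conf} twice. We get $R_1\in\mathbb N$ and $R_2$ such that, with probability at least $1-2\varepsilon$, all the maps $\phi^n_t\circ(\phi^n_s)^{-1}$ send $B_R$ into $\mathcal K=[-R_1,R_1]^d$ and send $\mathcal K$ into $B_{R_2}$. On this event, for each fixed $s$, the maps $\phi^n_{s,t}$ a.s.\ coincide on $\mathcal K$ with the flow of the localization at radius $R_2+1$.

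Apply Proposition \ref{short} to the latter flow at the times $s=ih$. The total probability of failure is at most $C(T/h+1)h^2$, which is less than $\varepsilon$ for a suitable $h$ independent of $n$. On the remaining event, $\phi^n_t$ is a composition of at most $T/h+1$ maps, all evaluated in $\mathcal K$. On $\mathcal K$ their derivatives are within $1/2$ of $I$ and have modulus $C_h\omega_*$. The chain rule gives \eqref{tight}.

\textbf{Step 2} (proof of (i)). Let $X'$ solve \eqref{SDE} with some coefficients $(b',\sigma')$ such that $|b'-b^n|+|\sigma'-\sigma^n|\le\eta$ on $[0,T]\times B_R$, where $R>|x|+1$. We claim that, for $n$ large and $\eta$ small,
\begin{equation}\label{cauchy}
\PP\Big(\sup_t|X'_t-\phi^n_{s,t}(x)|>2\sqrt\eta\Big)\le\frac{C_R}{\log(1/\eta)}+\PP\Big(\sup_t|\phi^n_{s,t}(x)|>R-1\Big),
\end{equation}
with $C_R$ deterministic. Let $X$ solve the equation localized at radius $R$. Let $\bar X$ follow $X'$ until it reaches $\partial B_R$, and solve the localized equation afterwards. Lemma \ref{comp} applies to $X$ and $\bar X$. If $\phi^n_{s,\cdot}(x)$ stays in $B_{R-1}$ and $\sup|X-\bar X|<1$, then $X=\phi^n_{s,\cdot}(x)$ and $\bar X=X'$. This proves \eqref{cauchy}.

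By Proposition \ref{conf}, the last term in \eqref{cauchy} tends to $0$ as $R\to\infty$, uniformly in $n$. Taking $X'=\phi^m_{s,\cdot}(x)$, we see that $\phi^n_{s,\cdot}(x)$ converges uniformly in probability. The limit solves \eqref{SDE}, since the coefficients are continuous in $x$ and converge locally uniformly. Taking for $X'$ any solution of \eqref{SDE}, we see that it equals this limit.

\textbf{Step 3} (proof of (ii)). We combine Step 2 at finitely many points with the Lipschitz bound in \eqref{tight}. It follows that, for each $R$,
\[
\sup_{[0,T]\times B_R}|\phi^n_t-\phi^m_t|\to0\quad\text{in probability as } n,m\to\infty .
\]
If $Df$ has modulus $C\omega_*$ on $B_{R+1}$, then
\[
\sup_{B_R}|Df|\le2\delta^{-1}\sup_{B_{R+1}}|f|+C\omega_*(\delta),\qquad0<\delta\le1 .
\]
So the derivatives are Cauchy in the same sense. The same is true of the inverses. Indeed, for $x=(\phi^m_t)^{-1}(y)$,
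\[
(\phi^n_t)^{-1}(y)-(\phi^m_t)^{-1}(y)=(\phi^n_t)^{-1}(\phi^m_t(x))-(\phi^n_t)^{-1}(\phi^n_t(x)),
\]
and \eqref{tight}, used with larger radii, bounds both $x$ and the local Lipschitz constants of $(\phi_t^n)^{-1}$.

Thus every subsequence has a further subsequence along which, almost surely, $\phi^n_t$, $D\phi^n_t$ and $(\phi^n_t)^{-1}$ converge locally uniformly on $[0,T]\times\RR^d$. The limit $\phi_t$ is a $C^1$ homeomorphism. With probability at least $1-3\varepsilon$, \eqref{tight} holds for infinitely many $n$ in the subsequence, and hence for $\phi_t$. Since $\varepsilon$ and $R$ are arbitrary, a.s.\ all the $\phi_t$ are diffeomorphisms and satisfy \eqref{tight} on every ball, with a finite random constant.

Set $\phi_{s,t}=\phi_t\circ\phi_s^{-1}$. The chain rule gives (b), (c) and the estimate in (ii). It also gives the convergence in (iii) for our regular sequence, because $\phi^n_{s,t}=\phi^n_t\circ(\phi^n_s)^{-1}$. In particular $\phi_{s,t}(x)$ is the limit found in Step 2, which proves (a).

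\textbf{Step 4} (proof of (iii)). Let $(b^n,\sigma^n)$ be as in (iii). Regularize each $(b^n,\sigma^n)$ as in \eqref{moll}, with an index $m(n)\ge n$. Take $m(n)$ so large that the new coefficients are within $1/n$ of $(b^n,\sigma^n)$ on $[0,T]\times B_n$. By Step 3 we may also require that their flow be within $1/n$ of $\phi^n$, in a metric for the convergence in (iii). The new pairs are regular and approximate $(b,\sigma)$. By Step 3 their flows converge to $\phi$, and then so does $\phi^n$.
\end{proof}

\begin{remark}{\em
The assumptions of \cite[Theorem 7]{FGP} imply ours with $\omega(r)=r^\theta$ and $\ell$ constant. In this case $\omega_*(r)$ is comparable to $r^\theta\sqrt{\log(1/r)}$ for small $r$. If $\omega(r)=|\log r|^{-\alpha}$ near $0$ with $\alpha>1/2$, then $\omega_*(r)$ is comparable to $|\log r|^{1/2-\alpha}$. The stability statement of \cite{FGP} concerns moments at a single point, uniformly over $\RR^d$, and relies on the global assumptions made there. We do not claim it under our local ones. Drifts which are only integrable in time, as in \cite{WHY,Or}, are not covered either.
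}\end{remark}

\section{Optimality of the assumptions}

In this section we consider the one-dimensional equation
\begin{equation}\label{one}
dX^x_t=b(X^x_t)\,dt+dW_t,\qquad X^x_0=x,
\end{equation}
with $b$ continuous and compactly supported. The scale function $\mathsf s(x)=\int_0^x\exp(-2\int_0^yb)\,dy$ is $C^2$ and bi-Lipschitz. It turns \eqref{one} into a driftless equation with the Lipschitz coefficient $\mathsf s'\circ\mathsf s^{-1}$. So \eqref{one} generates a flow of increasing homeomorphisms $\phi_t(x)=X_t^x$. The difference of two transformed solutions is a constant times the stochastic exponential of a martingale with bounded quadratic variation. Therefore
\begin{equation}\label{ratio}
\Big\|\sup_{t\le T}\Big(\frac{X^y_t-X^x_t}{y-x}\Big)^{\pm1}\Big\|_m\le C_m,\qquad x<y,\quad m\ge1 .
\end{equation}
By the Borel--Cantelli lemma on dyadic intervals and by monotonicity, there is an a.s.\ finite $C$ with
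\begin{equation}\label{holder}
C^{-1}(y-x)^2\le X^y_t-X^x_t\le C(y-x)^{1/2},\qquad2\le x<y\le3,\quad t\le T .
\end{equation}

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus. In each of the following cases there is a compactly supported $b:\RR\to\RR$, with $|b(x)-b(y)|\le C\omega(|x-y|)$, whose flow has the stated property almost surely, for all $t\in(0,T]$ and all non-degenerate intervals $I\subset[2,3]$.
\begin{itemize}
\item[(i)] If \eqref{D} fails, $\phi_t$ is not Lipschitz on $I$.
\item[(ii)] If $\omega$ is as in Hypothesis \ref{h2}, there is $z\in I$ such that
\[
\limsup_{z'\to z}\frac{|D\phi_t(z')-D\phi_t(z)|}{\omega_*(|z'-z|)}>0 .
\]
\end{itemize}
\end{theorem}

We first describe the drift. In case (i) put $\gamma=1/2$. Fix an integer $q\ge32/(1-\gamma)$ and a smooth $\zeta:\RR\to[0,1]$, supported in $[1,4]$ and equal to $1$ on $[3/2,7/2]$. For $j\ge0$ let
\[
M_j=2^{q^j},\qquad N_j=M_j^8,\qquad l_j=\sqrt{\log N_j},\qquad w_j=\omega(1/N_j),\qquad g_j(x)=\zeta(x)\cos(N_jx^2).
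\]
Put $a_j=w_j-w_{j+1}$ if $w_j\ge N_j^{-\gamma}$, and $a_j=0$ otherwise. The drift is
\[
b=\sum_{j\ge0}a_jg_j .
\]
Since $|g_j|\le1$, $|g_j'|\le CN_j$ and $|g_j''|\le CN_j^2$, we have $|b(x)-b(y)|\le C\sum a_j\min(1,N_jr)$, where $r=|x-y|$. The terms with $N_jr>1$ add up to at most $\omega(r)$. Let $J$ be the largest remaining index with $a_J\ne0$, if there is one. Then $\sum_{j<J}N_j\le CN_J^{1/q}\le CN_J^{1-\gamma}\le Cw_JN_J$. So the remaining terms add up to at most $Crw_JN_J$, which is at most $C\omega(r)$ by concavity. Thus $b$ has the required modulus.

Summation by parts and \eqref{series} give
\begin{equation}\label{abel}
\sum_{j\ge J}(w_j-w_{j+1})\,l_j\ge(1-q^{-1/2})\sum_{j\ge J}w_jl_j\ge c\,\omega_*(1/N_J).
\end{equation}
In case (ii), $a_j=w_j-w_{j+1}$ for all $j$. In case (i), the discarded terms contribute at most $\sum N_j^{-1/2}l_j<\infty$, so that $\sum a_jl_j=\infty$.

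For $x<y$ let $\mu(x,y)=\min_{s\le T}(X^y_s-X^x_s)$, and define
\[
U_j^t(x,y)=\int_0^t\frac{g_j(X^y_s)-g_j(X^x_s)}{X^y_s-X^x_s}\,ds,\qquad V^t_j(x)=\int_0^tg_j'(X^x_s)\,ds .
\]
The noise cancels in $X^y-X^x$, and therefore
\begin{equation}\label{logq}
\log\frac{\phi_t(y)-\phi_t(x)}{y-x}=\sum_ja_jU^t_j(x,y).
\end{equation}
The next two lemmas show that $V_j$ reaches the size $l_j$ in every short interval, while $U_j(x,y)$ is much smaller when $y-x$ is large compared with $1/N_j$. The first is proved by the classical second moment method for exponential martingales.

\begin{lemma}\label{large}
Almost surely, for each $t\in(0,T]$ there are $c>0$ and $j_0$ with the following property. For $j\ge j_0$, every half-open dyadic interval of length $1/M_j$ in $[2,3]$ contains a point $x\in M_j^{-2}\ZZ$ with $V^t_j(x)\ge c\,l_j$.
\end{lemma}

\begin{proof}
We omit the index $j$. Put
\[
Z^x_t=-\int_0^tg(X^x_s)\,dW_s,\qquad\mathcal E^x=\exp\big(\theta Z^x-\tfrac12\theta^2\langle Z^x\rangle\big),\qquad\theta^2=\frac{\log M}{64T}.
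\]
It\^o's formula for a primitive of $g$, which is bounded by $3$, gives $V^t(x)\ge2Z^x_t-C$. Since $\langle Z^x\rangle_T\le T$, Doob's inequality gives $\|\sup_t\mathcal E^x_t\mathcal E^y_t\|_8\le4e^{16T\theta^2}=4M^{1/4}$.

\textbf{Step 1} (oscillatory integrals). Let $x\ne y$ belong to $M^{-2}\ZZ\cap[2,3]$. We claim that
\begin{equation}\label{osc}
\Big\|\int_0^T\mathcal E^x\mathcal E^y\,g(X^x)g(X^y)\,ds\Big\|_4\le CM^{-1}.
\end{equation}
Write $A=\mathcal E^x\mathcal E^y\zeta(X^x)\zeta(X^y)$. The integrand is the real part of $\frac12A(e^{iN\Theta_+}+e^{iN\Theta_-})$, where $\Theta_\pm=(X^x)^2\pm(X^y)^2$. The process $\Theta_\pm$ has bounded drift and diffusion coefficient $2D_\pm$, with $D_\pm=X^x\pm X^y$.

Set $F=AD_\pm^{-2}$. On the support of $\zeta(X^x)\zeta(X^y)$ we have $2\le D_+\le8$ and $|D_-|\le3$, and $D_-$ has a bounded time derivative. So $F$ is an It\^o process, and $F$, its drift and its diffusion coefficient vanish off that support and are bounded by $C\Xi$, where
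\[
\Xi=(1+\theta^2)\,\mu^{-3}\sup_t\mathcal E_t^x\mathcal E_t^y .
\]
Here $\mu=\min_{s\le T}|D_-|\le1$ for the minus sign, and $\mu=1$ for the plus sign. It\^o's formula gives
\[
d\big(Fe^{iN\Theta_\pm}\big)=-2N^2Ae^{iN\Theta_\pm}dt+\alpha\,dt+\alpha'dW,\qquad|\alpha|+|\alpha'|\le CN\Xi .
\]
Consequently
\begin{equation}\label{osc2}
\Big\|\sup_t\Big|\int_0^tAe^{iN\Theta_\pm}ds\Big|\Big\|_4\le CN^{-1}\|\Xi\|_4 .
\end{equation}
By \eqref{ratio}, $\|\Xi\|_4\le C(1+\theta^2)M^{6+1/4}$. As $N=M^8$, \eqref{osc} follows.

The proof of \eqref{osc2} is also valid for the plus sign with $x=y$ and $\theta=0$. It then gives
\[
\Big\|\sup_t\Big|\langle Z^x\rangle_t-\frac12\int_0^t\zeta^2(X^x_s)\,ds\Big|\Big\|_4\le C/N .
\]
Since $b$ is bounded, there is a random $t_0>0$ such that $\zeta(X^x_s)=1$ for all $s\le t_0$ and $x\in[2,3]$. By the Borel--Cantelli lemma, a.s.\ for all large $j$,
\begin{equation}\label{qv}
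\langle Z^x\rangle_t\ge\tfrac12(t\wedge t_0)-M^{-1},\qquad x\in M^{-2}\ZZ\cap[2,3],\quad t\le T .
\end{equation}

\textbf{Step 2} (averaging). Fix one of the $M$ intervals in the statement. Let $S$ be the average of $\mathcal E^x$ over its $M$ points in $M^{-2}\ZZ$. This is a martingale with $S_0=1$ and
\[
\langle S\rangle_T=\theta^2M^{-2}\sum_{x,y}\int_0^T\mathcal E^x\mathcal E^yg(X^x)g(X^y)\,ds .
\]
The diagonal terms have norm at most $CM^{1/4}$, and the others are controlled by \eqref{osc}. Hence $\|\langle S\rangle_T\|_4\le CM^{-1/2}$, and \eqref{BDG} with $m=8$ gives $\PP(\inf_tS_t<1/2)\le CM^{-2}$.

By the Borel--Cantelli lemma, a.s.\ for all large $j$ we have $S_t\ge1/2$ for all $M$ intervals and all $t\le T$. So, given $t$, each interval contains a point with $\mathcal E^x_t\ge1/2$. At this point $2Z^x_t\ge\theta\langle Z^x\rangle_t-2/\theta$. Since $\theta$ is a fixed multiple of $l_j$, the assertion follows from \eqref{qv}.
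\end{proof}

\begin{lemma}\label{small}
Almost surely, for all large $j$, all $t\le T$ and all $x<y$ in $N_j^{-4}\ZZ\cap[2,3]$ with $N_j\mu(x,y)\ge1$,
\[
|U^t_j(x,y)|\le\frac{C\,l_j}{N_j\,\mu(x,y)} .
\]
\end{lemma}

\begin{proof}
We omit $j$ again. The function $f(x)=-g(x)/(4N^2x^2)$ satisfies
\[
|f|\le CN^{-2},\qquad|f'|+|f''-g|\le CN^{-1}.
\]
Apply It\^o's formula to $(f(X^y)-f(X^x))/(X^y-X^x)$, whose denominator has a bounded time derivative. We obtain
\[
|U^t(x,y)|\le2|\mathcal N_t|+\frac C{N\mu}+\frac C{(N\mu)^2},\qquad\mathcal N_t=\int_0^t\frac{f'(X^y_s)-f'(X^x_s)}{X^y_s-X^x_s}\,dW_s ,
\]
and $\langle\mathcal N\rangle_T\le C(N\mu)^{-2}$. In the range considered, $1\le N\mu\le N$. Use \eqref{expo} with $z=10\log N$ and $v=C4^{-i}$, $0\le i\le\log_2N$, for each of the at most $CN^8$ pairs. The probabilities of failure are summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
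We argue on the event of probability one given by \eqref{holder} and the two lemmas. Fix $t$ and $I$, and omit $t$ from the notation. Constants may now be random and may depend on $t$ and $I$.

\textbf{Step 1} (nested intervals). We have $1/M_{j+1}\le N_j^{-4}$. So Lemma \ref{large} gives, inductively for $j\ge j_0$, nested dyadic intervals $I_j=[x_j,y_j]\subset I$ of length $N_j^{-4}$ with $V_j(x_j)\ge2c\,l_j$, for some $c>0$. For $j\le J$, \eqref{holder} gives
\[
|U_j(x_J,y_J)-V_j(x_j)|\le CN_j^2\sup_s\big(X^{y_j}_s-X^{x_j}_s\big)\le C .
\]
For $j>J$, \eqref{holder} gives $\mu(x_J,y_J)\ge C^{-1}N_J^{-8}\ge C^{-1}N_j^{-1/4}$, so Lemma \ref{small} applies when $J$ is large. After increasing $j_0$ we have, for all $J\ge j_0$,
\begin{equation}\label{nest}
U_j(x_J,y_J)\ge c\,l_j\quad(j_0\le j\le J),\qquad|U_j(x_J,y_J)|\le N_j^{-1/2}\quad(j>J).
\end{equation}

\textbf{Step 2} (proof of (i)). For $j<j_0$ we have $|U_j|\le CN_j$. By \eqref{logq} and \eqref{nest},
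\[
\log\frac{\phi_t(y_J)-\phi_t(x_J)}{y_J-x_J}\ge c\sum_{j=j_0}^Ja_jl_j-C .
\]
The right-hand side tends to infinity with $J$.

\textbf{Step 3} (proof of (ii)). By Theorem \ref{main}, $D\phi_s(x)$ is continuous and positive. So $X^y_s-X^x_s$ is comparable to $y-x$, uniformly for $s\le T$ and $x,y\in[2,3]$. Let $z$ be the common point of the intervals $I_j$, and let $\nu$ be a large integer. For large $J$ choose an interval $[x,y]\subset[2,3]$ of length $\nu/N_J$ which contains $I_J$ and has its endpoints in $N_J^{-4}\ZZ$.

For $j\ge J$ we have $N_j\mu(x,y)\ge\nu/C$. By Lemma \ref{small} we can fix $\nu$, independent of $J$, so that $|U_j(x,y)|\le c\,l_j/2$ for all $j\ge J$. For $j<J\le J'$, the bound on $g_j''$ gives
\[
|U_j(x,y)-U_j(x_{J'},y_{J'})|\le C\nu N_j^2/N_J .
\]
The difference quotient of $\phi_t$ over $[x,y]$ equals $D\phi_t(z_J)$ for some $z_J\in[x,y]$. Subtract \eqref{logq} for $[x,y]$ from \eqref{logq} for $I_{J'}$, use \eqref{nest}, and let $J'\to\infty$. We get
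\[
\log D\phi_t(z)-\log D\phi_t(z_J)\ge\frac c2\sum_{j\ge J}a_jl_j-C\nu N_J^{2/q-1}.
\]
Now $\omega_*(1/N_J)\ge N_J^{-\gamma}$ and $2/q-1<-\gamma$. By \eqref{abel}, the right-hand side is at least $c'\omega_*(1/N_J)$ for large $J$, with $c'>0$ independent of $J$. In particular $z_J\ne z$. Finally $|z_J-z|\le\nu/N_J$, so $\omega_*(|z_J-z|)\le\nu\,\omega_*(1/N_J)$, and (ii) follows.
\end{proof}

\begin{remark}\label{rem-sharp}{\em
(a) The drift $(b(x_1),0,\dots,0)$ extends Theorem \ref{sharp} to $\RR^d$. So, in every dimension, \eqref{D} is necessary and sufficient for all bounded drifts with modulus $\omega$ to generate a flow of diffeomorphisms under additive noise. With $\omega(r)=r^\theta$, part (ii) shows that \cite[Theorem 7]{FGP} does not extend to the endpoint $\theta'=\theta$.

(b) Condition \eqref{D} is sharp for $D\sigma$ too. The coefficient $\sigma=\mathsf s'\circ\mathsf s^{-1}$ is bounded, Lipschitz and bounded away from zero, and $\sigma'=-2b\circ\mathsf s^{-1}$ has modulus $C\omega$. The flow of $dY=\sigma(Y)dW$ is $\mathsf s\circ\phi_t\circ\mathsf s^{-1}$, which is not locally Lipschitz in case (i).

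(c) The integral condition in Hypothesis \ref{h1} cannot be relaxed. Suppose that $\int_1^\infty\frac{dr}{r\ell(r)}<\infty$, and let $b$ be the convolution of $(x-1)_+\ell((x-1)_+)$ with a mollifier supported in $[-1,1]$. Then $b$ is smooth and $|b(x)|\le|x|\ell(|x|)$. Let $X$ solve $dX=b(X)dt+dW$. On the event $\{\sup_{t\le T}|W_t|\le1\}$, the process $Z=X-W-3$ satisfies $\dot Z\ge Z\ell(Z)$ while it is positive. So $X$ explodes before time $T$ with positive probability if $X_0$ is large.
}\end{remark}

\end{document}
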